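\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\kh}{\operatorname{KH}}
\newcommand{\alg}{\operatorname{Alg}}
\newcommand{\kk}{\operatorname{kk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\coli}{\operatorname{colim}}
\newcommand{\KK}{\mathfrak{KK}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Fixed points and the algebraic Green-Julg theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ellis's Green-Julg Theorem in equivariant algebraic $kk$-theory. The Green-Julg map is a composite of two bijections. One removes the matrix stabilization from the first variable, and the other takes fixed points.
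\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ be a commutative unital ring. G. Corti\~nas and A. Thom \cite{CT} organized the $\ell$-algebras into a triangulated category $\KK$, whose morphism groups $\kk(A,B)$ form a bivariant version of Weibel's homotopy $K$-theory $\kh$. E. Ellis \cite{E} applied their construction to the category $\cG$ of algebras with an action of a countable group $G$. From the resulting groups $\kk_{\cG}$ she defined the equivariant theory
$$
\kk^{G}(A,B)=\kk_{\cG}(M_{G}A,M_{G}B),
$$
where $M_{G}$ is the algebra of finite matrices indexed by $G$, with the translation action. Her main computational result is the algebraic {\sc Green-Julg Theorem} \cite[Theorem 5.2.1]{E}. It says that if $G$ is finite and $1/|G|\in\ell$, then the trivial action functor is left adjoint to the crossed product:
$$
\psi_{GJ}:\kk^{G}(A^{\tau},B)\xrightarrow{\ \sim\ }\kk(A,B\rtimes G).
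$$

The proof in \cite{E} follows the pattern used for $C^{*}$-algebras in \cite{M}, and later for Banach algebras in \cite{P}. It first develops $G$-stability and the universal property of $\kk^{G}$, in order to make the crossed product a functor. It then gives a unit and a counit and checks the two triangle identities. The second identity needs a computation in an iterated crossed product and the invariance of $\kk$ under inner automorphisms. A version of the theorem for semisimple Hopf algebras is in \cite{E2}.

In this paper we prove the same theorem by factoring $\psi_{GJ}$ as
$$
\kk_{\cG}(M_{G}A^{\tau},M_{G}B)\xrightarrow{\ \sim\ }
\kk_{\cG}(A^{\tau},M_{G}B)\xrightarrow{\ \sim\ }
\kk(A,(M_{G}B)^{G})\simeq\kk(A,B\rtimes G).
$$
The first arrow is bijective because a second factor $M_{G}$ is only an ordinary matrix algebra. The second is bijective already on representatives, because an equivariant map out of an algebra with trivial action lands in the fixed points. We need no $G$-stability, triangle identities, iterated crossed products or invariance under inner automorphisms. From \cite{E} we take only the definitions of the categories and functors in the statement.

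The ingredients have earlier sources. The description of the crossed product as a fixed point algebra is classical, and it supplies the counit in \cite{M} and \cite{E}. Passage to fixed points is used to invert the Green-Julg map in $E$-theory \cite[Chapter 11]{GHT} and in Burgstaller's theory for rings \cite[Section 16]{Bur}. The absorption property of the regular representation and the averaging idempotent both occur in \cite[Section 3.1]{E}. The proof of Proposition \ref{onesided} is the usual argument for localization functors \cite[Section 2]{K}, and stabilization of $C^{*}$-algebras is treated as a localization in \cite{Bun}. Our contribution is to apply these facts in the unstabilized theory $\kk_{\cG}$, where the adjunction with fixed points holds by definition.

In Section \ref{akk} we recall the construction of $\kk$ and $\kk_{\cG}$ and its standard functoriality. In Section \ref{ekk} we obtain the first bijection. In Section \ref{gj} we obtain the second and deduce the theorem.

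\section{Algebraic kk-theory}\label{akk}

Algebras are associative $\ell$-algebras, possibly without unit, and $G$ is a finite group of order $n$. We write $\cC$ for either the category $\alg$ of algebras or the category $\cG$ of $G$-algebras. A {\sf module map} is an $\ell$-linear map, required to be equivariant if $\cC=\cG$. A {\sf coefficient ring} is a ring $R$, possibly without unit, whose additive group is free. We put $RA=R\otimes_{\Z}A$, with $G$ acting trivially on $R$.

\subsection{Classifying maps}
Let $TA=\bigoplus_{i\geq1}A^{\otimes i}$, and let $JA$ be the kernel of the multiplication $TA\to A$. All our extensions $E:K\to B\to A$ come with a chosen module section $s:A\to B$. The section extends to a homomorphism $TA\to B$, which restricts to the {\sf classifying map} $\xi_{E}:JA\to K$. If $(u,v,w):E\to E'$ is a morphism of extensions with $vs=s'w$, then
\begin{equation}\label{class}
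u\,\xi_{E}=\xi_{E'}J(w),
\end{equation}
since both sides are restrictions of the homomorphism on $TA$ that extends $vs$.

Write $U_{A}$ for the extension $JA\to TA\to A$, with the section $A\subset TA$. Put $P=t\Z[t]$ and $\Omega=(t^{2}-t)\Z[t]$. The {\sf loop extension} is $\Omega A\to PA\to A$, with the section $a\mapsto ta$. The classifying maps of $RU_{A}$ and of the loop extension are denoted
$$
\phi:J(RA)\to RJA,\qquad\qquad \rho:JA\to\Omega A.
$$
Iteration of $\phi$ gives $\phi^{k}:J^{k}(RA)\to RJ^{k}A$.

\subsection{The category $\KK_{\cC}$}\label{defkk}
We recall the definition from \cite[Section 6]{CT} and \cite[Section 2.6]{E}. The objects of $\KK_{\cC}$ are those of $\cC$, and
$$
\kk_{\cC}(A,B)=\coli_{k}\,[J^{k}A,\cM_{\infty}B^{\cS^{k}}].
$$
Brackets denote polynomial homotopy classes. The ind-algebra $\cM_{\infty}B^{\cS^{k}}$ is a directed system of algebras $RB$, where $R$ runs through certain rings of matrices of polynomial functions. These are coefficient rings \cite[Proposition 3.1.3]{CT}, and they do not depend on $B$ or $\cC$.

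A morphism is therefore represented by a homomorphism $f:J^{k}A\to RB$. Its image at the next stage of the colimit, and its composite with the class of $g:J^{m}B\to SC$, are represented by
\begin{equation}\label{ops}
(1\otimes\rho)\,\phi\,J(f)\qquad\text{and}\qquad(1\otimes g)\,\phi^{m}J^{m}(f),
\end{equation}
each followed by a homomorphism of coefficient rings that is independent of the algebras and of $\cC$. In the same sense, the loop functor sends $f$ to $(1_{\Omega}\otimes f)\phi^{k}$.

The category $\KK_{\cC}$ is triangulated. Finite direct sums are products of algebras. The distinguished triangles are those isomorphic to the path sequence $\Omega B\to PB\times_{B}A\to A\to B$ of a homomorphism. The connecting map of an extension is $\partial_{E}=\xi_{E}\rho^{-1}$. Here and below we use the same letter for a homomorphism and its class. For $\cC=\alg$ we omit the subscript.

The corner inclusion $A\to M_{\infty}A$ is invertible in $\KK_{\cC}$. So is the corner inclusion $A\to M_{n}A$, because its composite with $M_{n}A\to M_{\infty}M_{n}A\simeq M_{\infty}A$ is the previous one.

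\subsection{Linear functors}
Call a functor $\Phi:\cC\to\cC'$ {\sf linear} if it lifts an additive functor of the underlying module categories, and the canonical map
$$
R\Phi(A)\to\Phi(RA),\qquad r\otimes x\mapsto\Phi(r\otimes-)(x),
$$
is an algebra isomorphism for every coefficient ring $R$. Such functors pass to $kk$-theory. This is usually deduced from the universal property \cite[Theorem 6.6.2]{CT}; for completeness we check it on representatives.

\begin{prop}\label{linear}
A linear functor extends to a triangle functor $\KK_{\cC}\to\KK_{\cC'}$ that preserves connecting maps. If a natural transformation $\theta:\Phi\to\Psi$ of linear functors is natural for module maps, then it is natural for all morphisms of $\KK_{\cC}$.
\end{prop}

\begin{proof}
Being additive, $\Phi$ preserves extensions with a section. Let $\gamma:J\Phi A\to\Phi JA$ be the classifying map of $\Phi U_{A}$. It is natural by \eqref{class}. Applying \eqref{class} to $\Phi U_{A}\to\Phi E$ and to $RU_{\Phi A}\to R\Phi U_{A}=\Phi(RU_{A})$ gives
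\begin{equation}\label{gamma}
\Phi(\xi_{E})\gamma=\xi_{\Phi E},\qquad
\Phi(\rho)\gamma=\rho,\qquad
\Phi(\phi)\gamma=(1\otimes\gamma)\phi.
\end{equation}
Let $\gamma^{k}:J^{k}\Phi\to\Phi J^{k}$ be the iterate of $\gamma$, and send a representative $f:J^{k}A\to RB$ to
$$
\Phi(f)\gamma^{k}:J^{k}\Phi A\to R\Phi B.
$$
This rule commutes with homomorphisms of coefficient rings. Using $R[t]$, we see that it respects homotopies. By \eqref{gamma} and the naturality of $\gamma$, it commutes with the operations \eqref{ops} and with the loop functor. Hence it defines a functor that extends $\Phi$ and commutes with $\Omega$. This is a triangle functor because $\Phi$ preserves finite products and path sequences. It preserves connecting maps by the first two identities of \eqref{gamma}.

Naturality of $\theta$ for module maps shows that $\theta_{RB}=1\otimes\theta_{B}$ and that $\theta:\Phi U_{A}\to\Psi U_{A}$ respects the sections. By \eqref{class}, $\theta_{JA}\gamma_{\Phi}=\gamma_{\Psi}J(\theta_{A})$. The second assertion follows, since
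$$
(1\otimes\theta_{B})\Phi(f)\gamma_{\Phi}^{k}
=\Psi(f)\theta_{J^{k}A}\gamma_{\Phi}^{k}
=\Psi(f)\gamma_{\Psi}^{k}J^{k}(\theta_{A})
$$
for every representative $f$.
\end{proof}

We shall use three linear functors: the trivial action $\tau:\alg\to\cG$, the fixed points $F=(-)^{G}:\cG\to\alg$, and the functor $L$ of the next section. Note that $(RD)^{G}=R(D^{G})$ because $R$ is free. We denote their extensions by the same letters.

\section{Equivariant algebraic kk-theory}\label{ekk}

From now on we assume $1/n\in\ell$.

\subsection{Matrix stabilization}
Let $M_{G}$ be the algebra of $G\times G$ matrices over $\ell$, with the action $g\cdot e_{s,t}=e_{gs,gt}$. For a $G$-algebra $A$, put $LA=M_{G}A=M_{G}\otimes_{\ell}A$, with the diagonal action. The matrix
$$
p=\frac1n\sum_{s,t\in G}e_{s,t}
$$
is an invariant idempotent, so it defines a morphism of $G$-algebras
$$
\iota_{A}:A\to LA,\qquad a\mapsto p\otimes a.
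$$
By Proposition \ref{linear}, $\iota:\id\to L$ is a natural transformation of functors on $\KK_{\cG}$.

\begin{prop}\label{idem}
The maps $\iota_{LA},L(\iota_{A}):LA\to LLA$ are invertible in $\KK_{\cG}$.
\end{prop}

\begin{proof}
The two maps differ by the flip of $M_{G}\otimes M_{G}$, so we consider only $\iota_{LA}$. Let $M_{G}^{\tau}$ be $M_{G}$ with the trivial action. The permutation $(s,t)\mapsto(t^{-1}s,t)$ of $G\times G$ turns diagonal translation into translation of the second coordinate. It therefore gives an isomorphism of $G$-algebras
$$
M_{G}\otimes M_{G}\to M_{G}^{\tau}\otimes M_{G},\qquad
e_{s,u}\otimes e_{t,v}\mapsto e_{t^{-1}s,\,v^{-1}u}\otimes e_{t,v}.
$$
Summing over $s$ and $u$, we see that it sends $p\otimes e_{t,v}$ to $p\otimes e_{t,v}$. As an operator on $\ell G$, the idempotent $p$ has image with basis $\sum_{g}g$ and kernel with basis $\{1-g:g\neq1\}$. A change of basis thus gives an isomorphism $M_{G}^{\tau}\simeq M_{n}\ell$ taking $p$ to $e_{1,1}$. These two isomorphisms turn $\iota_{LA}$ into the corner inclusion $LA\to M_{n}LA$, which is invertible.
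\end{proof}

\subsection{The category $\KK^{G}$}
By definition \cite[Section 4.1]{E}, the objects of $\KK^{G}$ are the $G$-algebras, and
$$
\kk^{G}(A,B)=\kk_{\cG}(LA,LB).
$$
The class of a homomorphism $f$ is $L(f)$. Composition, the triangulated structure and the connecting maps are inherited from $\KK_{\cG}$ through $L$.

\begin{prop}\label{onesided}
For all $G$-algebras $A$ and $B$, the following map is an isomorphism:
$$
\kk^{G}(A,B)\to\kk_{\cG}(A,LB),\qquad y\mapsto y\,\iota_{A}.
$$
\end{prop}

\begin{proof}
We use Proposition \ref{idem} and the naturality of $\iota$. An element $x\in\kk_{\cG}(A,LB)$ has the preimage $\iota_{LB}^{-1}L(x)$. If $y$ is any preimage, then $L(y)L(\iota_{A})=L(x)$, so
$$
y=\iota_{LB}^{-1}\,L(y)\,\iota_{LA}=\iota_{LB}^{-1}\,L(x)\,L(\iota_{A})^{-1}\,\iota_{LA}
$$
is determined by $x$.
\end{proof}

\section{Algebraic Green-Julg theorem}\label{gj}

\subsection{Trivial action and fixed points}

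\begin{prop}\label{fixed}
The composite $F\tau$ is the identity of $\KK$. For every algebra $A$ and every $G$-algebra $D$, the following map is an isomorphism:
$$
F:\kk_{\cG}(A^{\tau},D)\to\kk(A,D^{G}).
$$
\end{prop}

\begin{proof}
We have $J^{k}(A^{\tau})=(J^{k}A)^{\tau}$. Hence an equivariant homomorphism $J^{k}(A^{\tau})\to RD$ is the same thing as a homomorphism $J^{k}A\to(RD)^{G}=R(D^{G})$. Replacing $R$ by $R[t]$ gives the same statement for homotopies, so the two colimits agree term by term. The map $\gamma$ is the identity for $\tau$, and also for $F$ on algebras with trivial action. Therefore $F$ is this identification, and $F\tau=\id$.
\end{proof}

\subsection{Crossed product}
The {\sf crossed product} $B\rtimes G$ is $B\otimes\ell G$ with the product $(a\rtimes g)(b\rtimes h)=a\,g(b)\rtimes gh$. A matrix $x\in LB$ is invariant exactly when $x_{s,t}=s(x_{1,s^{-1}t})$ for all $s,t$. So an invariant matrix is determined by its first row, which is arbitrary. For invariant $x$ and $y$ we have $(xy)_{1,h}=\sum_{g}x_{1,g}\,g(y_{1,g^{-1}h})$. Reading the first row is thus a natural algebra isomorphism
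\begin{equation}\label{row}
(LB)^{G}\xrightarrow{\ \sim\ }B\rtimes G,\qquad x\mapsto\sum_{g\in G}x_{1,g}\rtimes g,
\end{equation}
which we treat as an identification. Under it, $F(\iota_{A^{\tau}})$ becomes
$$
\alpha_{A}:A\to A^{\tau}\rtimes G,\qquad a\mapsto\frac1n\sum_{g\in G}a\rtimes g.
$$

By Proposition \ref{linear} and \eqref{row}, the rules
$$
\begin{array}{lll}
\KK\to\KK^{G}, &\qquad A\mapsto A^{\tau}, &\qquad x\mapsto x^{\tau}:=L\tau(x),\\[3pt]
\KK^{G}\to\KK, &\qquad B\mapsto B\rtimes G, &\qquad y\mapsto y\rtimes G:=F(y)
\end{array}
$$
define triangle functors that preserve connecting maps and extend the trivial action and the crossed product. They are the functors of \cite[Section 5.1]{E}, which are defined there as the unique such extensions.

\subsection{The adjunction}

\begin{thm}\label{main}
Let $G$ be a finite group whose order is invertible in $\ell$. For every algebra $A$ and every $G$-algebra $B$, the map
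$$
\psi_{GJ}:\kk^{G}(A^{\tau},B)\to\kk(A,B\rtimes G),\qquad y\mapsto(y\rtimes G)\,\alpha_{A},
$$
is an isomorphism, natural in $A\in\KK$ and $B\in\KK^{G}$. Thus the trivial action functor $\KK\to\KK^{G}$ is left adjoint to the crossed product functor $\KK^{G}\to\KK$.
\end{thm}

\begin{proof}
Since $\psi_{GJ}(y)=F(y\,\iota_{A^{\tau}})$, the map $\psi_{GJ}$ is the isomorphism of Proposition \ref{onesided} followed by that of Proposition \ref{fixed} for $D=LB$. Let $x\in\kk(C,A)$ and $z\in\kk^{G}(B,B')$. Using the naturality of $\iota$ and $F\tau=\id$, we get
$$
\psi_{GJ}(z\,y\,x^{\tau})
=F\bigl(z\,y\,L\tau(x)\,\iota_{C^{\tau}}\bigr)
=F\bigl(z\,y\,\iota_{A^{\tau}}\,\tau(x)\bigr)
=(z\rtimes G)\,\psi_{GJ}(y)\,x,
$$
which is naturality in both variables.
\end{proof}

\begin{cor}
If $G$ is finite and $1/|G|\in\ell$, then $\kk^{G}(\ell,B)\simeq\kh_{0}(B\rtimes G)$ for every $G$-algebra $B$.
\end{cor}

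\begin{proof}
Take $A=\ell$ in Theorem \ref{main}, and use that $\kk(\ell,C)\simeq\kh_{0}(C)$ for every algebra $C$ \cite[Theorem 8.2.1]{CT}.
\end{proof}

\begin{rem}
Neither Proposition \ref{fixed} nor \eqref{row} uses $1/|G|\in\ell$. Hence
$$
\kk_{\cG}(A^{\tau},M_{G}B)\simeq\kk(A,B\rtimes G)
$$
for every finite group and every ground ring $\ell$. The hypothesis serves only to remove $M_{G}$ from the first variable.
\end{rem}

\end{document}
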